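\documentclass[11pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb, mathtools, a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbf F}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\cS}{\overline\Sigma}
\newcommand{\zero}{{\underline 0}}
\newcommand{\bul}{\bullet}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\dd}{\mathrm d}
\newcommand{\DD}{\mathrm D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title[The tropical Feichtner--Yuzvinsky theorem by a Koszul resolution]{The tropical Feichtner--Yuzvinsky theorem\\ by a Koszul resolution}
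\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Amini and Piquerez that identifies the Chow ring of a simplicial fan with the diagonal part of the tropical cohomology ring of its canonical compactification, with rational and with integral coefficients.

The proof resolves the sheaf of tropical forms by an acyclic sheaf of Koszul algebras. This gives an explicit differential algebra that computes the whole cohomology ring, and whose top cohomology is the Chow ring in its defining presentation.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Feichtner and Yuzvinsky~\cite{FY04} identified the cohomology ring of a wonderful compactification of a complex hyperplane arrangement complement with the Chow ring of a fan. Amini and Piquerez~\cite{AP24} found a tropical counterpart that holds for every simplicial fan, with the canonical compactification of the fan in place of the wonderful compactification. The purpose of this note is to derive their theorem from two elementary facts: the Koszul complex of a set of variables is a resolution, and a simplex is acyclic.

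\subsection{Overview of the main results}

Consider a lattice $N$ and a rational simplicial fan $\Sigma$ in $N_\R$. For $R=\Z$ or $\Q$, we write $A^\bul(\Sigma,R)$ for the Chow ring of $\Sigma$, and $H^{\bul,\bul}(\cS,R)$ for the tropical cohomology ring of the canonical compactification $\cS$. The definitions are recalled in Section~\ref{sec:prel}. The result we prove is \cite[Theorem~1.1]{AP24}.

\begin{thm}[Tropical Feichtner--Yuzvinsky theorem]\label{thm:main}
Suppose that $R=\Q$, or that $R=\Z$ and $\Sigma$ is unimodular and saturated.
\begin{enumerate}
\item The group $H^{p,q}(\cS,R)$ vanishes if $p<q$, and also if $p>q=0$.
\item There are isomorphisms $\Psi\colon H^{p,p}(\cS,R)\to A^p(\Sigma,R)$ for all $p$.
\item Extended by zero in the bidegrees $p\neq q$, they form a morphism of rings $H^{\bul,\bul}(\cS,R)\to A^\bul(\Sigma,R)$.
\end{enumerate}
\end{thm}

\subsection{A multiplicative description of the cohomology}\label{sec:model}

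We obtain Theorem~\ref{thm:main} from a description of the entire cohomology ring. Take one variable $x_\rho$ for each ray $\rho$ of $\Sigma$, and identify each cone with its set of rays. The \emph{support} $\supp u$ of a monomial $u$ is the set of rays whose variables divide $u$. Let $\F^k(\sigma)$ be the module of tropical $k$-forms along a cone $\sigma$, and for $\rho\in\sigma$, let $\kappa_\rho$ be the contraction with the primitive vector of $\rho$; see Section~\ref{sec:forms}. We set
\[
K^{p,q}\coloneqq\bigoplus_{\substack{\deg u=q\\ \supp u\in\Sigma}} u\otimes \F^{p-q}(\supp u),
\]
and define a product and a differential $\partial\colon K^{p,q}\to K^{p,q+1}$ by
\begin{equation}\label{eq:operations}
\begin{aligned}
(u\otimes\alpha)(v\otimes\beta)&\coloneqq(-1)^{\deg\alpha\,\deg v}\,uv\otimes(\alpha\wedge\beta),\\
\partial(u\otimes\alpha)&\coloneqq(-1)^{\deg u}\sum_\rho x_\rho u\otimes\kappa_\rho\alpha.
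\end{aligned}
\end{equation}
In each term on the right, the forms are first restricted to the support of the accompanying monomial. The term is dropped if that support is not a cone.

\begin{thm}[Koszul model]\label{thm:model}
Suppose that $R=\Q$, or that $R=\Z$ and $\Sigma$ is unimodular. There is an isomorphism of bigraded rings
\[
\bigoplus_{p,q}H^{p,q}(\cS,R)\ \simeq\ \bigoplus_{p,q}H^q(K^{p,\bul},\partial).
\]
\end{thm}

Theorem~\ref{thm:main} can be read off from this. The algebra $K$ is zero for $q>p$, its diagonal is the Stanley--Reisner ring of $\Sigma$, and the coboundaries on the diagonal are the linear relations of the Chow ring.

\subsection{Relation to earlier work}

The only earlier proof of Theorem~\ref{thm:main} known to us is that of Amini and Piquerez. It has three parts. First, the cochain complex of $\cS$ is reduced to a smaller complex by a spectral sequence, whose first page is found by means of a second one. Next, the top cohomology of the small complex is matched with the Chow group through the localization lemma of~\cite{FMSS95}. Finally, since the small complex comes without a product, multiplicativity is proved by constructing cocycles for the $x_\rho$, with correction terms at infinity, and expanding their cup products.

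We enlarge the coefficients instead of shrinking the complex. Since $K$ contains all the monomials, and not only the square-free ones, it is a ring. The second and third parts then disappear, and the first is replaced by two short lemmas. No result of~\cite{AP24} is used. Two of its ideas remain: the splitting in Section~\ref{sec:proof-local} is a form of its toric weight filtration, and the filtration in Section~\ref{sec:proof-acyclic} is its filtration by columns.

The Koszul construction is classical and goes back to Cartan's work on equivariant cohomology~\cite{Car50}. For a complete fan, $K$ is up to signs the Koszul complex of the Stanley--Reisner ring, which computes the cohomology of the complex toric variety~\cite{BP15, Fra03}. The closest argument we know is that of Wen~\cite[Section~4]{Wen24}, who treats complex toric manifolds by gluing local Koszul complexes in a \v Cech double complex. There, the exterior algebra is the same on every chart. Here it varies from cone to cone, and the point is that acyclicity survives when the forms and the polynomials are indexed by the two opposite corners of a cube in $\cS$. The first term of our resolution can be viewed as a sheaf of forms with logarithmic poles at infinity; tropical logarithmic forms are studied by Mikami~\cite{Mik26}. Differential algebras that go in the other direction, from Chow rings to forms on the open part, appear in~\cite{BDF19} and~\cite[Section~10]{Wan26}.

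\subsection{Organization}

Section~\ref{sec:prel} recalls the definitions. Theorem~\ref{thm:model} is proved in Section~\ref{sec:koszul} and Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:discussion} is not needed for the proofs. It shows that our $\Psi$ is the map of~\cite{AP24} and gives some by-products.

\subsection*{Convention}

From now on, either $R=\Q$, or $R=\Z$ and $\Sigma$ is unimodular. The two cases are treated together, and $R$ is omitted from the notation. Saturation is assumed only where we say so.

\section{Preliminaries}\label{sec:prel}

\subsection{Fans and Chow rings}

Put $V\coloneqq N\otimes R$, and write $L^\star\coloneqq\Hom(L,R)$ for an $R$-module $L$. We denote by $\zero$ the zero cone and by $e_\rho$ the primitive vector of a ray $\rho$. For a cone $\sigma$, let $V_\sigma\subseteq V$ be the span of the $e_\rho$, $\rho\in\sigma$. By our convention, these vectors are part of a basis of $V$.

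A unimodular fan is \emph{saturated} if, for every cone $\sigma$, the sublattice $\sum_{\eta\supseteq\sigma}V_\eta/V_\sigma$ generated by the star fan of $\sigma$ is saturated in $V/V_\sigma$. Equivalently, $\sum_{\eta\supseteq\sigma}V_\eta$ is a direct summand of $V$. Over $\Q$, the latter property is automatic.

The \emph{Stanley--Reisner ring} $R[\Sigma]$ is the quotient of the polynomial ring in the $x_\rho$ by the monomials whose support is not a cone. The remaining monomials form a basis. The \emph{Chow ring} is
\[
A^\bul(\Sigma)\coloneqq R[\Sigma]\big/(\ell_m\mid m\in V^\star),\qquad \ell_m\coloneqq\sum_\rho m(e_\rho)x_\rho .
\]

\subsection{Canonical compactification and cubical cochains}

In the coordinates given by its rays, a cone $\sigma$ is the orthant $[0,\infty)^\sigma$. The space $\cS$ is the union of the cubes $[0,\infty]^\sigma$, glued in the same way as the cones. It has one face $\square^\tau_\sigma$, of dimension $|\sigma\setminus\tau|$, for each pair of cones $\tau\subseteq\sigma$. This is the part of $[0,\infty]^\sigma$ where the coordinates indexed by $\tau$ are infinite. We have $\square^{\tau'}_{\sigma'}\subseteq\square^\tau_\sigma$ exactly when $\tau\subseteq\tau'\subseteq\sigma'\subseteq\sigma$. The vertices are the points $\infty_\sigma\coloneqq\square^\sigma_\sigma$.

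A \emph{sheaf} $\G$ on $\cS$ will mean a module $\G(\delta)$ for each face $\delta$, together with functorial restriction maps $\G(\delta')\to\G(\delta)$ for $\delta'\subseteq\delta$. Restriction maps are left implicit in formulas. The module of $r$-cochains is
\[
C^r(\G)\coloneqq\bigoplus_{|\sigma\setminus\tau|=r}\G(\square^\tau_\sigma),
\]
and $a^\tau_\sigma$ denotes the component of a cochain $a$ on $\square^\tau_\sigma$. Fix a total order on the rays. For disjoint sets of rays $I$ and $J$, let $\eps(I,J)$ be the sign of the permutation that sorts the list formed by $I$ followed by $J$. The coboundary and, for a sheaf of rings, the cup product are
\begin{align}
(\dd a)^\tau_\sigma&=\sum_{\rho\in\sigma\setminus\tau}\eps\bigl(\rho,\sigma\setminus(\tau\cup\rho)\bigr)\,\bigl(a^\tau_{\sigma\setminus\rho}-a^{\tau\cup\rho}_\sigma\bigr),\label{eq:d}\\
(a\smile b)^\tau_\eta&=\sum_{\tau\subseteq\sigma\subseteq\eta}\eps(\sigma\setminus\tau,\eta\setminus\sigma)\,a^\tau_\sigma\, b^\sigma_\eta.\notag
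\end{align}
These are the usual formulas for a cubical complex, with the signs of \cite[Sections~2.5 and~5.3]{AP24}. For an $r$-cochain $a$, they satisfy $\dd(a\smile b)=\dd a\smile b+(-1)^ra\smile\dd b$.

\subsection{Tropical cohomology}\label{sec:forms}

Following~\cite{IKMZ19}, set
\[
\F_k(\square^\tau_\sigma)\coloneqq\sum_{\eta\supseteq\sigma}\ext^k(V_\eta/V_\tau)\ \subseteq\ \ext^k(V/V_\tau),\qquad \F^k(\square^\tau_\sigma)\coloneqq\F_k(\square^\tau_\sigma)^\star .
\]
These modules are free of finite rank, and they are zero for $k<0$. The transposes of the projections $V/V_\tau\to V/V_{\tau'}$ make $\F^k$ a sheaf.

An element of $\F^k(\square^\tau_\sigma)$ is the same as a family of $R$-valued alternating $k$-forms on the modules $V_\eta/V_\tau$, $\eta\supseteq\sigma$, all induced by one form on $(V/V_\tau)\otimes\Q$. The wedge product, taken cone by cone, therefore makes $\F^\bul$ a sheaf of graded rings. The \emph{tropical cohomology ring} is given by $H^{p,q}(\cS)\coloneqq H^q(C^\bul(\F^p))$ with the cup product.

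We abbreviate $\F_k(\sigma)\coloneqq\F_k(\square^\zero_\sigma)$ and $\F^k(\sigma)\coloneqq\F^k(\square^\zero_\sigma)$. If $\rho\in\sigma$, then $e_\rho$ lies in $V_\eta$ for every $\eta\supseteq\sigma$, so we can define
\[
\kappa_\rho\colon\F^k(\sigma)\to\F^{k-1}(\sigma),\qquad(\kappa_\rho\alpha)(\nu)\coloneqq\alpha(e_\rho\wedge\nu).
\]
The maps $\kappa_\rho$ commute with restriction to larger cones, anticommute with each other, and have square zero. They satisfy $\kappa_\rho(\alpha\wedge\beta)=\kappa_\rho\alpha\wedge\beta+(-1)^{\deg\alpha}\alpha\wedge\kappa_\rho\beta$.

\section{The Koszul resolution and proof of Theorem~\ref{thm:model}}\label{sec:koszul}

\subsection{The Koszul sheaf}

On the face $\square^\tau_\sigma$, we take polynomials from $\tau$ and forms from $\sigma$:
\[
\K^{p,q}(\square^\tau_\sigma)\coloneqq R[x_\rho\mid\rho\in\tau]_q\otimes\F^{p-q}(\sigma),
\]
where the subscript $q$ indicates the homogeneous part of degree $q$. The restriction from $\square^{\tau'}_{\sigma'}$ to $\square^\tau_\sigma$ sets $x_\rho=0$ for $\rho\in\tau'\setminus\tau$ and restricts forms from $\sigma'$ to $\sigma$.

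We define a product and a map $\partial\colon\K^{p,q}\to\K^{p,q+1}$ by the formulas~\eqref{eq:operations}, with the sum taken over $\rho\in\tau$. Both commute with restriction. The rules for the $\kappa_\rho$ give
\begin{equation}\label{eq:leibniz}
\partial^2=0,\qquad\partial(ab)=(\partial a)b+(-1)^qa\,\partial b\quad\text{for }a\in\K^{p,q}.
\end{equation}

We will compare $\K$ with $\F$ and with $K$. On the one hand, pullback along $V\to V/V_\tau$ gives maps $\F^p(\square^\tau_\sigma)\to\F^p(\sigma)$, which form a morphism of sheaves of rings
\[
i\colon\F^\bul\longrightarrow\K^{\bul,0}.
\]
On the other hand, we define
\[
j\colon K^{p,q}\longrightarrow C^0(\K^{p,q})
\]
as follows. The value of $j(u\otimes\alpha)$ at the vertex $\infty_\sigma$ is $u\otimes\alpha$ if $\supp u\subseteq\sigma$, and is zero otherwise. The map $j$ is injective, since $\alpha$ is the coefficient of $u$ at $\infty_{\supp u}$. It respects products and $\partial$, since these are given by the same formulas on both sides. In particular, \eqref{eq:leibniz} holds in $K$.

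\begin{lemma}[Local exactness]\label{lem:local}
For every $p\geq0$, the following sequence is exact on each face of $\cS$:
\[
0\longrightarrow\F^p\xrightarrow{\ i\ }\K^{p,0}\xrightarrow{\ \partial\ }\K^{p,1}\xrightarrow{\ \partial\ }\cdots\xrightarrow{\ \partial\ }\K^{p,p}\longrightarrow0.
\]
\end{lemma}

\begin{lemma}[Acyclicity]\label{lem:acyclic}
For all $p$ and $q$, the following sequence is exact:
\[
0\longrightarrow K^{p,q}\xrightarrow{\ j\ }C^0(\K^{p,q})\xrightarrow{\ \dd\ }C^1(\K^{p,q})\xrightarrow{\ \dd\ }\cdots.
\]
\end{lemma}

We first deduce the theorem, and prove the lemmas afterwards.

\subsection{Proof of Theorem~\ref{thm:model}}\label{sec:proof-model}

The argument is the standard one for an acyclic resolution. Consider
\[
T^{p,n}\coloneqq\bigoplus_{r+q=n}C^r(\K^{p,q}).
\]
For $a\in C^r(\K^{p,q})$ and $b\in C^{r'}(\K^{p',q'})$, put
\[
\DD a\coloneqq\dd a+(-1)^r\partial a,\qquad a\cdot b\coloneqq(-1)^{qr'}a\smile b.
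\]
Then $\DD^2=0$, and $\DD(a\cdot b)=\DD a\cdot b+(-1)^{r+q}a\cdot\DD b$, because both sides equal
\[
(-1)^{qr'}\bigl(\dd a\smile b+(-1)^ra\smile\dd b+(-1)^{r+r'}\partial a\smile b+(-1)^{r+r'+q}a\smile\partial b\bigr).
\]
The maps
\[
C^\bul(\F^p)\xrightarrow{\ i\ }T^{p,\bul}\xleftarrow{\ j\ }K^{p,\bul}
\]
land in the parts $q=0$ and $r=0$, respectively, so they are multiplicative.

Now recall that a complex which augments a bounded double complex, so that all the augmented rows (or all the augmented columns) are exact, is quasi-isomorphic to the total complex through the augmentation \cite[Lemma~2.7.3]{Wei94}. This applies to $i$ by Lemma~\ref{lem:local} and to $j$ by Lemma~\ref{lem:acyclic}. Hence both maps induce isomorphisms of bigraded rings in cohomology.\qed

\subsection{Proof of the local exactness lemma}\label{sec:proof-local}

Fix a face $\square^\tau_\sigma$ and choose a splitting $V=V_\tau\oplus V/V_\tau$. Each $V_\eta$ with $\eta\supseteq\sigma$ contains $V_\tau$, so it splits accordingly as $V_\tau\oplus V_\eta/V_\tau$. Taking exterior algebras and summing over $\eta$, we get $\F_\bul(\sigma)=\ext^\bul V_\tau\otimes\F_\bul(\square^\tau_\sigma)$. Dually,
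\[
\F^\bul(\sigma)=\ext^\bul V_\tau^\star\otimes\F^\bul(\square^\tau_\sigma).
\]
Here $i$ is the map $\beta\mapsto1\otimes\beta$, and the $\kappa_\rho$, $\rho\in\tau$, act on the first factor only. Thus
\[
\K^{\bul,\bul}(\square^\tau_\sigma)=\bigl(R[x_\rho\mid\rho\in\tau]\otimes\ext^\bul V_\tau^\star\bigr)\otimes\F^\bul(\square^\tau_\sigma),
\]
and $\partial$ acts on the bracket as $\pm\sum_{\rho\in\tau}x_\rho\kappa_\rho$. The $e_\rho$, $\rho\in\tau$, are a basis of $V_\tau$, so the bracket is the Koszul complex of the variables $x_\rho$. Its homology is $R\cdot1$ \cite[Corollary~4.5.5]{Wei94}. Since $\F^\bul(\square^\tau_\sigma)$ is free, the lemma follows.\qed

\subsection{Proof of the acyclicity lemma}\label{sec:proof-acyclic}

Restriction maps either keep a monomial or kill it, so the sequence is a direct sum over the monomials $u$ of degree $q$ supported on a cone. Fix $u$, and put $\gamma\coloneqq\supp u$ and $k\coloneqq p-q$. The summand of $C^\bul(\K^{p,q})$ that belongs to $u$ is
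\[
G\coloneqq\bigoplus_{\gamma\subseteq\tau\subseteq\sigma}\F^k(\sigma),
\]
where the term indexed by $(\tau,\sigma)$ has degree $|\sigma\setminus\tau|$. Let $G_n\subseteq G$ consist of the cochains with $a^\tau_\sigma=0$ whenever $|\sigma|<n$. By~\eqref{eq:d}, this is a subcomplex.

For $\alpha\in\F^k(\gamma)$, the cochain $j(u\otimes\alpha)$ is a cocycle: on an edge $\square^\tau_\sigma$ with $\gamma\subseteq\tau$, both endpoints contribute the restriction of $\alpha$ to $\sigma$. Its component at $\infty_\gamma$ is $\alpha$, while $G_{|\gamma|+1}$ consists of the cochains that vanish at $\infty_\gamma$. So we have a decomposition of complexes
\[
G=j\bigl(u\otimes\F^k(\gamma)\bigr)\oplus G_{|\gamma|+1}.
\]
The filtration being finite, it suffices to show that $G_n/G_{n+1}$ is exact for $n>|\gamma|$.

This quotient is a direct sum of complexes, one for each cone $\sigma\supseteq\gamma$ of dimension $n$. Index the terms of the one for $\sigma$ by the subsets $I=\sigma\setminus\tau$ of $\sigma\setminus\gamma$. All the terms equal $\F^k(\sigma)$, and \eqref{eq:d} becomes
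\[
(\dd a)_I=-\sum_{\rho\in I}\eps(\rho,I\setminus\rho)\,a_{I\setminus\rho}.
\]
Up to a sign and a shift, this is the augmented cochain complex, with constant coefficients, of the simplex with vertex set $\sigma\setminus\gamma$. That set is nonempty, so the complex is exact.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We identify $H^{p,q}(\cS)$ with $H^q(K^{p,\bul})$ by Theorem~\ref{thm:model}. If $R=\Z$, we assume in this section that $\Sigma$ is saturated.

\subsection{Vanishing}

For $p<q$, the module $K^{p,q}$ is zero. For $p>q=0$, a cocycle is a form $\alpha\in\F^p(\zero)$ such that $\kappa_\rho\alpha=0$ in $\F^{p-1}(\rho)$ for every ray $\rho$. Thus $\alpha(e_\rho\wedge\nu)=0$ whenever $\rho\in\eta$ and $\nu\in\ext^{p-1}V_\eta$ for some cone $\eta$. The elements $e_\rho\wedge\nu$ span $\F_p(\zero)$, so $\alpha=0$. This proves~(1).

\subsection{The diagonal}\label{sec:diagonal}

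Since $\F^0(\sigma)=R$, the subring $\bigoplus_pK^{p,p}$ is the Stanley--Reisner ring $R[\Sigma]$. It consists of cocycles, because $K^{p,p+1}=0$.

For every cone $\sigma$, the module $\F_1(\sigma)=\sum_{\eta\supseteq\sigma}V_\eta$ is a direct summand of $V$, so the restriction $V^\star\to\F^1(\sigma)$ is onto. This is the only use of saturation. It follows that $K^{p,p-1}$ is spanned by the elements $u\otimes m$, with $u$ a monomial of degree $p-1$ in $R[\Sigma]$ and $m\in V^\star$. By~\eqref{eq:operations},
\[
\partial(u\otimes m)=(-1)^{p-1}u\,\ell_m\quad\text{in }R[\Sigma].
\]
The coboundaries in $R[\Sigma]$ thus form the ideal generated by the $\ell_m$. We obtain an isomorphism of graded rings
\[
\Psi\colon\bigoplus_pH^{p,p}(\cS)\xrightarrow{\ \sim\ }R[\Sigma]\big/(\ell_m\mid m\in V^\star)=A^\bul(\Sigma),
\]
which proves~(2).

\subsection{The ring morphism}

By~(1), the cohomology lives in the bidegrees $p\geq q$. Hence $\bigoplus_{p>q}H^{p,q}(\cS)$ is an ideal, and the projection onto the diagonal subring is a ring morphism. Composing it with $\Psi$ gives~(3).\qed

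\section{Complements and discussion}\label{sec:discussion}

\subsection{Explicit description of \texorpdfstring{$\Psi$}{Psi}}

For a set of rays $I$, write $x_I\coloneqq\prod_{\rho\in I}x_\rho$, and let $e_I$ be the wedge product of the $e_\rho$, $\rho\in I$, in increasing order. The next formula is the one given for unimodular fans in \cite[Section~4.2]{AP24}, so the two isomorphisms agree.

\begin{prop}
Under the hypotheses of Theorem~\ref{thm:main}, every cocycle $a\in C^p(\F^p)$ satisfies
\[
\Psi[a]=\sum_{|\sigma|=p}a^\zero_\sigma(e_\sigma)\,x_\sigma .
\]
\end{prop}

\begin{proof}
We define a linear map $\theta\colon T^{p,p}\to A^p(\Sigma)$. Consider a cochain $c$ with a single component $u\otimes\alpha$, on the face $\square^\tau_\sigma$, and put $I\coloneqq\sigma\setminus\tau$ and $r\coloneqq|I|$. If $c\in T^{p,p}$, then $\alpha$ has degree $r$. We set $\theta(c)\coloneqq(-1)^{r(p-1)}\alpha(e_I)\,ux_I$ if $\supp u=\tau$, and $\theta(c)\coloneqq0$ otherwise. Then $\theta\circ j$ is the quotient map $K^{p,p}\to A^p(\Sigma)$, and $\theta(i(a))$ is the sum in the statement. So it suffices to show that $\theta$ kills coboundaries.

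Take $c$ as above, but now in $T^{p,p-1}$, so that $\alpha$ has degree $r+1$. Extend the linear form $v\mapsto\alpha(v\wedge e_I)$ on $\F_1(\sigma)$ to an element $m\in V^\star$, and put
\[
t_\rho\coloneqq(-1)^{(r+1)(p-1)}m(e_\rho)\,x_\rho\,ux_I .
\]
The contributions to $\theta(\DD c)$ are the following:
\begin{itemize}
\item $t_\rho$ from the face $\square^\tau_{\sigma\cup\rho}$, for each $\rho\notin\sigma$ with $\sigma\cup\rho\in\Sigma$, provided that $\supp u=\tau$;
\item $-t_\rho$ from the face $\square^{\tau\setminus\rho}_\sigma$, for each $\rho\in\tau$ with $\supp u=\tau\setminus\rho$;
\item $t_\rho$ from $(-1)^r\partial c$, for each $\rho\in\tau$ with $\supp(x_\rho u)=\tau$.
\end{itemize}
Suppose that $\supp u=\tau$. Then $t_\rho=0$ if $\rho\in I$ or $\sigma\cup\rho\notin\Sigma$, so the total is $\sum_\rho t_\rho=\pm ux_I\ell_m=0$. If $\supp u\neq\tau$, the first item is absent and the other two cancel.
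\end{proof}

\subsection{The cubical complex and the localization lemma}

By Lemma~\ref{lem:local}, $\F^k(\infty_\sigma)$ is the common kernel in $\F^k(\sigma)$ of the $\kappa_\rho$, $\rho\in\sigma$. Therefore the modules
\[
\bigoplus_{|\sigma|=q}x_\sigma\otimes\F^{p-q}(\infty_\sigma)\ \subseteq\ K^{p,q}
\]
form a subcomplex. Up to signs, it is the small complex of \cite[Section~1.2]{AP24}. Filter both complexes by the size of $\supp u$. The graded piece of $K^{p,\bul}$ that belongs to a cone $\sigma$ is $x_\sigma\cdot\K^{p-|\sigma|,\bul}(\infty_\sigma)$. By Lemma~\ref{lem:local} again, its cohomology is $x_\sigma\otimes\F^{p-|\sigma|}(\infty_\sigma)$. So the inclusion is a quasi-isomorphism, and we recover \cite[Theorem~1.7]{AP24}.

Under the hypotheses of Theorem~\ref{thm:main}, the case $q=p$ presents $A^p(\Sigma)$ by the square-free monomials $x_\sigma$, $|\sigma|=p$, with the relations $x_\tau\ell_m=0$ for $|\tau|=p-1$ and $m\in(V/V_\tau)^\star$. This is the localization lemma for such fans, obtained here as a consequence.

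\subsection{Non-saturated and non-rational fans}

If $R=\Z$ and $\Sigma$ is unimodular but not saturated, Theorem~\ref{thm:model} still applies. The computation of Section~\ref{sec:diagonal} then presents $\bigoplus_pH^{p,p}(\cS)$ as the quotient of $A^\bul(\Sigma)$ by the ideal generated by the elements
\[
x_\sigma\sum_{\rho\,:\,\sigma\cup\rho\in\Sigma}m(e_\rho)\,x_\rho,\qquad\sigma\in\Sigma,\quad m\in\F^1(\sigma).
\]
A nonzero multiple of each $m$ extends to $N$, so this ideal is torsion. This gives generators for the kernel discussed in \cite[Section~8.1]{AP24}.

Finally, for a simplicial fan that is not rational, take $R=\R$ and any generators $e_\rho$ of the rays. All the proofs go through unchanged.

\end{document}
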